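\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Local ratio and the fractional Aharoni--Zerbib conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalizing Tuza's conjecture on triangles, Aharoni and Zerbib (2020) conjectured that every $k$-uniform hypergraph satisfies $\tau \leq \lceil (k+1)/2 \rceil \nu$. Here $\nu$ is the largest number of edges no two of which share $k-1$ vertices, and $\tau$ is the smallest number of $(k-1)$-sets such that every edge contains one of them. We prove the fractional form of this conjecture for every $k$, with the optimal constant: $\tau^* \leq \frac{k+1}{2}\nu$. The earlier bound was $(3/4+o(1))k\nu$. Our bound also holds for arbitrary edge weights, and is attained by a polynomial-time local-ratio algorithm. When $(k-1)$-sets are replaced by pairs, we show that the ratio $\tau^*/\nu$ is at most $k(k+1)/4$, which is asymptotically optimal. The integral conjecture remains open.
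\end{abstract}

\section{Introduction}
Let $G = (V,E)$ be a finite hypergraph. It is \emph{$r$-uniform} if all its edges have $r$ vertices. We write $I(e,f)$ for the number of vertices common to edges $e$ and $f$, and say that they \emph{meet} if $I(e,f) > 0$. We write $N[e]$ for the set of edges meeting $e$, including $e$ itself. A family of edges is \emph{intersecting} if any two of its members meet. For a function $z$ on $E$ and a set $K \subseteq E$, we put $z(K) = \sum_{e \in K} z(e)$.

A \emph{matching} is a set of edges no two of which meet. A \emph{fractional matching} is a function $x : E \rightarrow [0,1]$ with
\begin{equation}
\label{eq:lp}
\sum_{e \ni v} x(e) \leq 1 \qquad \text{for every } v \in V.
\end{equation}
Given weights $w : E \rightarrow \mathbb R_{\geq 0}$, its weight is $w(x) = \sum_e w(e) x(e)$. Let $\nu(G)$ be the largest size of a matching and $\tau(G)$ the smallest size of a vertex cover. By LP duality, the fractional cover number $\tau^*(G)$ is the maximum of $x(E)$ over fractional matchings, and $\nu \leq \tau^* \leq \tau$.

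Now let $H$ be a $k$-uniform hypergraph without repeated edges, and let $1 \leq m < k$. The hypergraph $H^{(m)}$ has the $m$-sets of vertices of $H$ as its vertices. For each edge $e$ of $H$ it has one edge, consisting of the $m$-subsets of $e$. We use the same name for the two corresponding edges. Thus $H^{(m)}$ is $\binom{k}{m}$-uniform, and its matchings are the families of edges of $H$ that pairwise share fewer than $m$ vertices.

\paragraph{The Aharoni--Zerbib conjecture.} If $H$ consists of the triangles of a graph, then a matching of $H^{(2)}$ is a packing of edge-disjoint triangles. Tuza \cite{tuza} conjectured that $\tau \leq 2\nu$ in this case. Aharoni and Zerbib \cite{az} proposed the following generalization. We state it together with its fractional relaxation, which was studied in \cite{az,basit}.

\begin{conjecture}[\cite{az}]
\label{az-conj}
Let $H$ be a $k$-uniform hypergraph, and let $G = H^{(k-1)}$.

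(Integral) $\tau(G) \leq \lceil (k+1)/2 \rceil \, \nu(G)$.

(Fractional) $\tau^*(G) \leq \lceil (k+1)/2 \rceil \, \nu(G)$.
\end{conjecture}

More broadly, they conjectured that for all $k$ and $m$ the worst ratio $\tau/\nu$ for $H^{(m)}$ already occurs when $\nu = 1$. To discuss the fractional analogue, let $\rho(k,m)$ be the supremum of $\tau^*(H^{(m)})/\nu(H^{(m)})$ over non-empty $k$-uniform hypergraphs $H$. Let $\rho_1(k,m)$ be the same supremum restricted to $\nu(H^{(m)}) = 1$.

Krivelevich \cite{kriv} proved the fractional form of Tuza's conjecture, and \cite{az} extended this to all $3$-uniform hypergraphs. Parker \cite{parker} verified the integral form of Conjecture~\ref{az-conj} when $\nu \leq 3$. For general $k$, one bound comes from ignoring everything about $H^{(m)}$ except that it is uniform.

\begin{proposition}[\cite{furedi,fks}]
\label{fks-prop}
For any $r$-uniform hypergraph with fractional matching $x$ and weights $w \geq 0$, some matching $M$ has $(r-1+1/r)\, w(M) \geq w(x)$.
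\end{proposition}

To our knowledge, the strongest earlier result toward the fractional conjecture for large $k$ is the following unweighted bound of Basit, McGinnis, Simmons, Sinnwell and Zerbib.

\begin{proposition}[\cite{basit}]
\label{basit-prop}
As $k \rightarrow \infty$, we have $\rho(k,k-1) \leq (3/4 + o(1)) k$.
\end{proposition}

The constant $3/4$ can be explained by a general exchange argument. It was used by Chan \& Lau \cite{chan} to analyze the matching LP with clique constraints, and is closely related to the fractional version of Reed's bound on the chromatic number \cite{mr}. For a matching $L$, let $K(L)$ denote the set of edges that meet no edge of $L$. We abbreviate $M \setminus \{e\}$ to $M - e$.

\begin{proposition}[see \cite{chan,mr}]
\label{baseline}
Let $x$ be a fractional matching of an $r$-uniform hypergraph $G$, and suppose that $x(K) \leq \omega$ for every intersecting family $K$. Then $x(E) \leq \frac{r+\omega}{2}\, \nu(G)$.
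\end{proposition}
\begin{proof}
Take a maximum matching $M$. For $e \in M$, the family $K(M-e)$ is intersecting, as otherwise $e$ could be replaced by two edges. Every edge either meets two edges of $M$, or meets exactly one edge $e \in M$ and lies in $K(M-e)$. Hence
\begin{equation}
\label{eq:twice}
2 x(E) \leq \sum_{e \in M} \bigl( x(N[e]) + x(K(M-e)) \bigr).
\end{equation}
Summing \eqref{eq:lp} over the vertices of $e$ gives
\begin{equation}
\label{eq:nbhd}
x(N[e]) \leq r - (r-1) x(e),
\end{equation}
so each summand in \eqref{eq:twice} is at most $r + \omega$.
\end{proof}

For $H^{(k-1)}$ we have $r = k$ and can take $\omega = (k+1)/2$, which gives the ratio $(3k+1)/4$. This calculation discards the term $(r-1)x(e)$ in \eqref{eq:nbhd}. However, an intersecting family of $H^{(k-1)}$ can only have large $x$-value if its individual edges do. If the matching could be steered toward those edges, the discarded term would pay for the intersecting family. We will achieve this by discounting each edge according to its $x$-value.

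\section{Local ratio and our results}
Chan \& Lau \cite{chan} made Proposition~\ref{fks-prop} algorithmic using the local-ratio technique \cite{localratio}. Bansal \& Harris \cite{bh} extended their algorithm by giving every edge its own discount factor $g(e)$. This reduces a weighted matching bound to a local inequality for the discounted values $g(e)x(e)$, which can then be attacked by counting. We follow this plan with two changes. Our discount factors depend on $x(e)$ rather than on the size of $e$, and our local inequality concerns intersecting families rather than neighborhoods.

Throughout this section, $G$ is $r$-uniform, $x$ is a fractional matching, and $\theta > 0$ is a parameter. Edges with $x(e) = 0$ play no role, so we delete them.

A local-ratio step picks one edge and subtracts weight from the edges around it. We will perform such steps at all edges simultaneously. If $\mu(f) \geq 0$ is the size of the step at $f$, we define the total weight subtracted from $e$ to be
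\begin{equation}
\label{eq:layer}
w_\mu(e) = \sum_{f \in E} I(e,f) \mu(f) + \theta \, \frac{\mu(e)}{x(e)}.
\end{equation}
We say that $\mu : E \rightarrow \mathbb R_{\geq 0}$ \emph{exhausts} $w$ if $w_\mu(e) \geq w(e)$ for every $e$, with equality whenever $\mu(e) > 0$.

\begin{lemma}
\label{exhaust}
Every $w$ is exhausted by some $\mu$, and for rational data such a $\mu$ can be found in polynomial time. Moreover, any such $\mu$ satisfies $w(x) \leq (r + \theta) \mu(E)$.
\end{lemma}
\begin{proof}
Consider the function
\[
\Phi(\mu) = \frac{1}{2} \sum_{v \in V} \Bigl( \sum_{e \ni v} \mu(e) \Bigr)^2 + \frac{\theta}{2} \sum_{e \in E} \frac{\mu(e)^2}{x(e)} - \sum_{e \in E} w(e) \mu(e).
\]
Its quadratic part is positive definite, so it has a minimizer over $\mu \geq 0$. Its partial derivative with respect to $\mu(e)$ is $w_\mu(e) - w(e)$. At the minimizer, this derivative is non-negative, and is zero if $\mu(e) > 0$. So the minimizer exhausts $w$. It can be computed because convex quadratic programs with rational data are exactly solvable in polynomial time \cite{ktk}.

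For the last claim, \eqref{eq:lp} gives $\sum_e I(e,f) x(e) \leq r$ for each $f$, and therefore
\[
w(x) \leq \sum_{e} w_\mu(e) x(e) = \sum_{f} \mu(f) \Bigl( \sum_e I(e,f) x(e) + \theta \Bigr) \leq (r+\theta) \mu(E). \qedhere
\]
\end{proof}

If we read $\sum_{e \ni v} \mu(e)$ as a price for $v$, then for $\theta = 1$ the exhaustion condition is essentially the fixed-point equation for item prices used by Correa et al.\ \cite{correa}. Local-ratio steps that are spread over all elements also appear in recent work of Cong \& Zhao \cite{cong} on matroid intersection.

Our algorithm computes $\mu$ and then runs a local search on its support. The discount factors determine which edges the search prefers.

\begin{algorithm}[H]
\caption{$\textsc{SwapMatching}(G, w, x, \theta)$}
Compute $\mu$ exhausting $w$, and delete all edges with $\mu(e) = 0$\;
Give each remaining edge the \emph{discount factor} $g(e)$ and the \emph{priority} $\pi(e)$ defined by
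\[
g(e) = \frac{1}{\theta + (r-1) x(e)}, \qquad \pi(e) = \frac{\mu(e)}{g(e) x(e)}
\]\\
Set $M \leftarrow \emptyset$\;
\While{one of the following moves turns $M$ into another matching}{
apply it: (a) add an edge; (b) replace one edge by two edges; (c) replace one edge by an edge of strictly larger priority\;
}
\Return $M$\;
\end{algorithm}

The guarantee of the algorithm rests on the following condition, which does not involve $w$.

\begin{definition}
\label{good-def}
The parameter $\theta$ is \emph{good for $x$} if every intersecting family $K$ satisfies
\[
\sum_{e \in K} g(e) x(e) = \sum_{e \in K} \frac{x(e)}{\theta + (r-1)x(e)} \leq 1.
\]
\end{definition}

\begin{proposition}
\label{alg-prop}
For rational data, \textsc{SwapMatching} runs in polynomial time. If $\theta$ is good for $x$, then its output $M$ satisfies
\[
w(M) \geq \frac{2}{r+\theta} \, w(x).
\]
\end{proposition}
\begin{proof}
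Moves (a) and (b) increase $|M|$, and move (c) preserves it. So (a) and (b) are applied at most $|E|$ times in total. If we rank the edges by priority, move (c) increases the sum of the ranks in $M$, so it is applied at most $|E|^2$ times in a row. Together with Lemma~\ref{exhaust}, this gives the running time.

For the rest of the proof, $K(\cdot)$ refers to the edges that survive line 1. Fix $e \in M$. Since $\mu(e) > 0$, we have $w(e) = w_\mu(e)$. As $I(e,e) = r$, and $I(e,f) \geq 1$ for the other edges $f \in N[e]$, we get
\begin{equation}
\label{eq:we}
w(e) \geq \mu(N[e]) + (r-1) \mu(e) + \theta \, \frac{\mu(e)}{x(e)} = \mu(N[e]) + \pi(e).
\end{equation}
Since moves (a) and (b) do not apply, $K(M-e)$ is intersecting. Since move (c) does not apply, every $f \in K(M-e)$ has $\pi(f) \leq \pi(e)$. Definition~\ref{good-def} now gives
\begin{equation}
\label{eq:private}
\mu(K(M-e)) = \sum_{f \in K(M-e)} \pi(f) g(f) x(f) \leq \pi(e).
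\end{equation}
Combining \eqref{eq:we} and \eqref{eq:private} and summing over $M$, we obtain
\[
w(M) \geq \sum_{e \in M} \bigl( \mu(N[e]) + \mu(K(M-e)) \bigr).
\]
Every surviving edge $f$ meets an edge of $M$, because move (a) does not apply. If it meets exactly one such edge $e$, then $f \in K(M-e)$. So $\mu(f)$ is counted at least twice on the right side, and $w(M) \geq 2 \mu(E)$. The result follows from Lemma~\ref{exhaust}.
\end{proof}

\subsection{Our results}
The value $\theta = \omega$ from Proposition~\ref{baseline} is always good, so Proposition~\ref{alg-prop} contains a weighted and algorithmic version of that bound. Our main result is that for $H^{(k-1)}$ the much smaller value $\theta = 1$ is good. This proves the fractional form of Conjecture~\ref{az-conj}.

\begin{theorem}
\label{result1}
Let $H$ be $k$-uniform with $k \geq 2$. For any fractional matching $x$ of $H^{(k-1)}$ and any weights $w \geq 0$, there is a matching $M$ of $H^{(k-1)}$ with
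\[
w(x) \leq \frac{k+1}{2} \, w(M).
\]
For rational $x$ and $w$, it can be found deterministically in time polynomial in the input size, even when $k$ is part of the input.
\end{theorem}

We prove Theorem~\ref{result1} in Section~\ref{sec:facets}. In Section~\ref{sec:pairs}, we replace the local search by a random choice of matching and obtain the following bound for $m = 2$.

\begin{theorem}
\label{result2}
Let $H$ be $k$-uniform with $k \geq 3$. For any fractional matching $x$ of $H^{(2)}$ and any weights $w \geq 0$, there is a matching $M$ of $H^{(2)}$ with
\[
w(x) \leq \frac{k(k+1)}{4} \, w(M).
\]
\end{theorem}

The first bound is optimal, and the second is optimal up to lower-order terms. In both cases, hypergraphs with $\nu = 1$ show this.

\begin{corollary}
\label{maincor}
The following statements hold.
\begin{enumerate}
\item For all $k \geq 2$, we have $\rho(k,k-1) = \rho_1(k,k-1) = (k+1)/2$.
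\item As $k \rightarrow \infty$, both $\rho(k,2)$ and $\rho_1(k,2)$ equal $(1/4 + o(1)) k^2$.
\item For any fractional matching $x$ of $H^{(k-1)}$, there is a random matching $M$ with $\Pr(e \in M) \geq 2x(e)/(k+1)$ for all edges $e$. The same holds for $H^{(2)}$ with the bound $4x(e)/(k(k+1))$.
\end{enumerate}
\end{corollary}

Corollary~\ref{maincor} is proved in Appendix~\ref{app}. Figure~\ref{tab} compares our bounds with the general ones from the introduction.

\begin{figure}[H]
\begin{center}
\begin{tabular}{|c||c|c|c||c|c|}
\hline
 & \multicolumn{3}{c||}{$m = k-1$} & \multicolumn{2}{c|}{$m = 2$} \\
\hline
$k$ & Prop.~\ref{fks-prop} & Prop.~\ref{baseline} & Theorem~\ref{result1} & Prop.~\ref{fks-prop} & Theorem~\ref{result2} \\
\hline \hline
4 & 3.25 & 3.25 & 2.5 & 5.17 & 5 \\
\hline
5 & 4.20 & 4.00 & 3 & 9.10 & 7.5 \\
\hline
6 & 5.17 & 4.75 & 3.5 & 14.07 & 10.5 \\
\hline
10 & 9.10 & 7.75 & 5.5 & 44.02 & 27.5 \\
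\hline
20 & 19.05 & 15.25 & 10.5 & 189.01 & 105 \\
\hline
\end{tabular}
\caption{\label{tab}Upper bounds on $\rho(k,m)$, rounded to two decimal places. The bound of \cite{basit} for $m = k-1$ has the same leading term as the column for Proposition~\ref{baseline}.}
\end{center}
\end{figure}

We add some comments on the scope of these results.
\begin{itemize}
\item For even $k$, the constant in Theorem~\ref{result1} is smaller by $1/2$ than the one in Conjecture~\ref{az-conj}.
\item For $k = 3$, Theorem~\ref{result1} extends Krivelevich's theorem to weighted triangles. The natural LP for maximum-weight edge-disjoint triangle packing therefore has integrality gap exactly $2$, with equality for $K_4$. Proposition~\ref{fks-prop} gives $7/3$.
\item Theorem~\ref{result2} is an existence statement, and is aimed at large $k$. For $k = 3$ it is weaker than Theorem~\ref{result1}, and better unweighted bounds for $k = 4$ appear in \cite{az,basit}.
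\item Our arguments bound $\tau^*$ and not $\tau$. They do not settle the integral form of Conjecture~\ref{az-conj} or Tuza's conjecture.
\end{itemize}

\paragraph{Intuition.} It helps to see first why the unweighted case of Theorem~\ref{result1} holds. Among all maximum matchings of $H^{(k-1)}$, choose $M$ to maximize $x(M)$. For $e \in M$, any edge of $K(M-e)$ can replace $e$, so $e$ has the largest $x$-value in this family.

As we recall below, an intersecting family of $H^{(k-1)}$ has one of two forms. In the first, its members contain a common $(k-1)$-set, so its $x$-value is at most $1$. In the second, it has at most $k+1$ members and $x$-value at most $(k+1)/2$. For $K(M-e)$, the $x$-value in the second case is at most $(k+1) \min\{ x(e), 1/2 \}$. Either way,
\[
x(K(M-e)) \leq 1 + (k-1) x(e).
\]
Adding this to \eqref{eq:nbhd}, the terms involving $x(e)$ cancel, and each summand of \eqref{eq:twice} is at most $k+1$. The right side above is the reciprocal of our discount factor for $\theta = 1$.

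\paragraph{Weighted edges.} The usual local-ratio recursion does not combine well with this argument. It is safe to extend a recursively found matching, but an exchange may lose weight that was counted deeper in the recursion. This is why we take all the steps at once. On the support of $\mu$, the weight function is exactly $w_\mu$, so there are no other weights to protect.

Before proving the two theorems, we record the facts about intersecting families that they use.

\subsection{Simple bounds for intersecting families}
The first fact is the standard description of cliques in Johnson graphs.

\begin{proposition}
\label{cliques}
Let $K$ be a non-empty family of $k$-sets, any two of which share at least $k-1$ vertices. Then all members of $K$ contain a common $(k-1)$-set, or all are contained in a common $(k+1)$-set.
\end{proposition}
\begin{proof}
We may assume that $K$ has two distinct members $e,f$. Put $A = e \cap f$ and $B = e \cup f$, so that $|A| = k-1$ and $|B| = k+1$. If all members contain $A$, we are done. Otherwise, consider any member $h$ that misses a vertex $a \in A$. It must contain both $e \setminus \{a\}$ and $f \setminus \{a\}$, so $h = B \setminus \{a\}$.

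It follows that a member not contained in $B$ would have the form $A \cup \{v\}$ with $v \notin B$. Such a set shares only $k-2$ vertices with $h$. Hence all members are contained in $B$.
\end{proof}

\begin{proposition}
\label{degree}
Let $x$ be a fractional matching of $H^{(2)}$, and let $K$ be an intersecting family of $H^{(2)}$. For any vertex $v$ of $H$, the members of $K$ containing $v$ have total $x$-value at most $k-1$.
\end{proposition}
\begin{proof}
If there are such members, fix one of them, say $e$. Each of them shares at least two vertices with $e$, and so contains one of the $k-1$ pairs $\{u,v\}$ with $u \in e \setminus \{v\}$. Now apply \eqref{eq:lp} to these pairs.
\end{proof}

\section{Bounds for $m = k-1$}
\label{sec:facets}
In this section $G = H^{(k-1)}$, so that $r = k$. We take $\theta = 1$. The discounted value of an edge is then $g(e)x(e) = \phi(x(e))$, where
\[
\phi(t) = \frac{t}{1 + (k-1)t}.
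\]
On $[0,1]$, the function $\phi$ is increasing and concave. It satisfies $\phi(t) \leq t$ and $\phi(1/2) = 1/(k+1)$.

\begin{lemma}
\label{good-lemma}
The parameter $\theta = 1$ is good for every fractional matching $x$ of $H^{(k-1)}$.
\end{lemma}
\begin{proof}
Let $K$ be a non-empty intersecting family, and apply Proposition~\ref{cliques}. If the members of $K$ contain a common $(k-1)$-set, then \eqref{eq:lp} gives
\[
\sum_{e \in K} \phi(x(e)) \leq x(K) \leq 1.
\]

Otherwise, $K$ consists of $n$ subsets of a $(k+1)$-set, where $2 \leq n \leq k+1$. Any two distinct members $e,f$ contain a common $(k-1)$-set, so $x(e) + x(f) \leq 1$. Averaging over all such pairs gives $x(K)/n \leq 1/2$. By concavity and monotonicity,
\[
\sum_{e \in K} \phi(x(e)) \leq n \, \phi\bigl( x(K)/n \bigr) \leq n \, \phi(1/2) = \frac{n}{k+1} \leq 1. \qedhere
\]
\end{proof}

\paragraph{Proof of Theorem~\ref{result1}.} Run $\textsc{SwapMatching}(H^{(k-1)}, w, x, 1)$. By Lemma~\ref{good-lemma} and Proposition~\ref{alg-prop}, its output satisfies $w(M) \geq 2w(x)/(k+1)$. After isolated vertices are omitted, $H^{(k-1)}$ has at most $k|E|$ vertices, so the running time is polynomial in the size of the input. \qed

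\section{Proof of Theorem~\ref{result2}}
\label{sec:pairs}
The estimate \eqref{eq:we} ignores the extra weight that comes from edges $f \neq e$ with $I(e,f) > 1$. There are no such edges in $H^{(k-1)}$, but in $H^{(2)}$ we need to use them. To do so, we average over the members of each intersecting family instead of selecting the one of highest priority. The use of a random maximum matching is adapted from Molloy \& Reed \cite{mr}.

\begin{proposition}
\label{random-prop}
Let $x$ be a positive fractional matching of an $r$-uniform hypergraph, and let $\theta > 0$ and $0 < \beta \leq 2$. Suppose that every intersecting family $K$ and every $\lambda : K \rightarrow \mathbb R_{\geq 0}$ satisfy
\begin{equation}
\label{eq:quad}
\sum_{e,f \in K} I(e,f) \lambda(e) \lambda(f) + \theta \sum_{e \in K} \frac{\lambda(e)^2}{x(e)} \geq \beta \lambda(K)^2,
\end{equation}
where the first sum is over ordered pairs and includes $e = f$. Then for any weights $w \geq 0$, some matching $M$ has $w(M) \geq \beta w(x)/(r+\theta)$.
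\end{proposition}
\begin{proof}
Let $\mu$ exhaust $w$. By Lemma~\ref{exhaust}, it is enough to find $M$ with $w(M) \geq \beta \mu(E)$. Delete the edges with $\mu(e) = 0$, so that $w = w_\mu$ on the remaining ones. We may assume that some edge remains. Let $n \geq 1$ be the largest size of a matching in the remaining hypergraph, to which $K(\cdot)$ now refers.

For a matching $L$ of size $n-1$ and an edge $e \in K(L)$, define
\[
\Delta(L,e) = \sum_{f \in K(L)} \bigl( I(e,f) - \beta \bigr) \mu(f) + \theta \, \frac{\mu(e)}{x(e)}.
\]
The family $K(L)$ is intersecting, as there is no matching of size $n+1$. So \eqref{eq:quad}, applied to the restriction of $\mu$ to $K(L)$, says that
\begin{equation}
\label{eq:avg}
\sum_{e \in K(L)} \mu(e) \Delta(L,e) \geq 0.
\end{equation}

Next consider a matching $M$ of size $n$. By \eqref{eq:layer},
\[
w(M) - \beta \mu(E) = \sum_{f} \mu(f) \Bigl( \sum_{e \in M} I(e,f) - \beta \Bigr) + \theta \sum_{e \in M} \frac{\mu(e)}{x(e)}.
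\]
Every edge $f$ meets some edge of $M$. Those meeting two or more contribute a non-negative amount, since $\beta \leq 2$. The others are partitioned by the families $K(M-e)$ for $e \in M$, and an edge of $K(M-e)$ meets only $e$. Therefore
\begin{equation}
\label{eq:surplus}
w(M) - \beta \mu(E) \geq \sum_{e \in M} \Delta(M-e, e).
\end{equation}

Write $P(L) = \prod_{e \in L} \mu(e) > 0$. Multiply \eqref{eq:surplus} by $P(M)$, sum over all matchings $M$ of size $n$, and group the terms by $L = M - e$. By \eqref{eq:avg}, this gives
\[
\sum_{M} P(M) \bigl( w(M) - \beta \mu(E) \bigr) \geq \sum_{L} P(L) \sum_{e \in K(L)} \mu(e) \Delta(L,e) \geq 0.
\]
So some $M$ has $w(M) \geq \beta \mu(E)$.
\end{proof}

We apply this to $G = H^{(2)}$, after deleting the edges with $x(e) = 0$. We use the parameters
\[
r = \frac{k(k-1)}{2}, \qquad \theta = \frac{k-1}{2}, \qquad \beta = \frac{2(k-1)}{k}.
\]
These satisfy $(r + \theta)/\beta = k(k+1)/4$, so it only remains to verify \eqref{eq:quad}.

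Fix an intersecting family $K$ of $H^{(2)}$. From now on we view its members as $k$-sets in $H$, so any two of them share at least two vertices. Since \eqref{eq:quad} is homogeneous, we may assume $\lambda(K) = 1$. For a vertex $v$ and an unordered pair $uv$ of distinct vertices of $H$, define
\[
d(v) = \sum_{e \in K : \, v \in e} \lambda(e), \qquad p(uv) = \sum_{e \in K : \, u,v \in e} \lambda(e).
\]
Here $I(e,f)$ counts the pairs contained in both $e$ and $f$. So the left side of \eqref{eq:quad} is
\[
Y = \sum_{uv} p(uv)^2 + \theta \sum_{e \in K} \frac{\lambda(e)^2}{x(e)},
\]
and we must show $Y \geq \beta$. We also put
\[
Q = \sum_v d(v)^2, \qquad R = \sum_v d(v)^4, \qquad \sigma(e) = \sum_{v \in e} d(v)^2.
\]
We will estimate the following sum from both sides:
\[
S = \sum_{e \in K} \lambda(e) \Bigl( \sum_{v \in e} d(v) \Bigr)^2.
\]

\paragraph{Lower bound.} We have $\sum_{e \in K} \lambda(e) \sum_{v \in e} d(v) = Q$, so Jensen's inequality gives $S \geq Q^2$. Also, $Q = \sum_{e,f \in K} \lambda(e) \lambda(f) |e \cap f|$, and every intersection here has size at least two. Thus
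\begin{equation}
\label{eq:lower}
S \geq Q^2 \qquad \text{and} \qquad Q \geq 2.
\end{equation}

\paragraph{Upper bound.} Expanding the square in the definition of $S$ gives
\[
S = \sum_{uv} p(uv) \cdot 2 d(u) d(v) + \sum_{e \in K} \lambda(e) \sigma(e).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:cs}
S^2 \leq Y \cdot \Bigl( 4 \sum_{uv} d(u)^2 d(v)^2 + \frac{1}{\theta} \sum_{e \in K} x(e) \sigma(e)^2 \Bigr).
\end{equation}
The first sum in the parentheses satisfies $2 \sum_{uv} d(u)^2 d(v)^2 = Q^2 - R$. For the second, we expand $\sigma(e)^2$, and use Proposition~\ref{degree} for single vertices and \eqref{eq:lp} for pairs:
\begin{align*}
\sum_{e \in K} x(e) \sigma(e)^2 &= \sum_v d(v)^4 \sum_{e \in K : \, v \in e} x(e) \; + \; 2 \sum_{uv} d(u)^2 d(v)^2 \sum_{e \in K : \, u,v \in e} x(e) \\
&\leq (k-1) R + (Q^2 - R).
\end{align*}
Substituting these into \eqref{eq:cs}, along with $\theta = (k-1)/2$, we get
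\begin{equation}
\label{eq:upper}
S^2 \leq Y \Bigl( 2(Q^2 - R) + \frac{2 (Q^2 + (k-2) R)}{k-1} \Bigr) = Y \cdot \frac{2k Q^2 - 2R}{k-1} \leq Y \cdot \frac{2k Q^2}{k-1}.
\end{equation}

\paragraph{Combining the bounds.} By \eqref{eq:lower} and \eqref{eq:upper},
\[
Y \geq \frac{(k-1) S^2}{2k Q^2} \geq \frac{(k-1) Q^2}{2k} \geq \frac{2(k-1)}{k} = \beta.
\]
This verifies \eqref{eq:quad}, and Theorem~\ref{result2} follows from Proposition~\ref{random-prop}. \qed

\appendix

\section{Proof of Corollary~\ref{maincor}}
\label{app}
Taking unit weights in Theorems~\ref{result1} and \ref{result2} gives $\rho(k,k-1) \leq (k+1)/2$ and $\rho(k,2) \leq k(k+1)/4$. Since $\rho_1 \leq \rho$, parts (1) and (2) follow from the next two propositions. The constructions are standard, and we include them for completeness.

\begin{proposition}
For $k \geq 2$, we have $\rho_1(k,k-1) \geq (k+1)/2$.
\end{proposition}
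\begin{proof}
Let $H$ consist of all $k$-subsets of a $(k+1)$-set. Any two edges share $k-1$ vertices, so $\nu(H^{(k-1)}) = 1$. Every $(k-1)$-set lies in exactly two edges, so $x \equiv 1/2$ is a fractional matching of value $(k+1)/2$.
\end{proof}

\begin{proposition}
If $q$ is a prime with $2q + 2 \leq k$, then $\rho_1(k,2) \geq q^2$. Consequently, $\rho_1(k,2) \geq (1/4 - o(1)) k^2$.
\end{proposition}
\begin{proof}
Take two projective planes of order $q$ on disjoint point sets. For each choice of one line from each plane, form an edge from the two lines and $k - 2q - 2$ new vertices used by no other edge. There are $(q^2+q+1)^2$ edges. Any two of them share a point in each plane, so $\nu(H^{(2)}) = 1$.

Two points from different planes lie in $(q+1)^2$ edges. Two points from the same plane lie in $q^2 + q + 1$ edges, and a pair containing a new vertex lies in at most one. So $x \equiv 1/(q+1)^2$ is a fractional matching, with value $(q^2+q+1)^2/(q+1)^2 \geq q^2$. By the prime number theorem, we may choose $q = (1/2 - o(1))k$.
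\end{proof}

For part (3), let $\alpha$ be the ratio in Theorem~\ref{result1} or Theorem~\ref{result2}, as appropriate. Let $\mathcal P$ be the set of vectors in $\mathbb R^E$ that are coordinatewise at most some convex combination of incidence vectors of matchings. This set is closed and convex. If $x/\alpha \notin \mathcal P$, then some linear function $w$ is strictly larger at $x/\alpha$ than its supremum on $\mathcal P$. As $\mathcal P$ is closed under decreasing coordinates, $w$ is non-negative. Then $w(x) > \alpha \, w(M)$ for every matching $M$, contradicting the theorem. So $x/\alpha \in \mathcal P$, and the corresponding convex combination is the required distribution.

\end{document}
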